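# A capillary-wave bound for the 3d Ising interface, uniform in the critical region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interface of the cubic Ising model is studied in an infinite slab of thickness $R$. At every $T<T_c$, the magnetization profile is proved to reach any fixed fraction of its bulk value within a distance $C\ell\sqrt{\ln(2+R/\ell)}$. A corresponding lower bound holds for its central slope. Here $\ell$ is a finite-size correlation length of the bulk, and $C$ depends on temperature only through $\sigma\ell^2$, with $\sigma$ the interface tension. Given ordinary finite-size scaling and hyperscaling, the bound survives the limit $T\to T_c$. It then excludes, in the scaling limit itself, the $\sqrt R$ broadening predicted by a particle description of the string.

## 1. Introduction

Below the critical temperature $T_c$, suitable boundary conditions force an interface into the three-dimensional Ising model. It is rigid at low temperatures [1], at least up to the critical temperature of the square lattice [2]. It is believed to become rough before $T_c$ is reached. According to capillary-wave theory (CWT), its squared width then grows logarithmically with its size [3,4].

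Delfino, Selke and Squarcini [5] obtained a different law for an interface pinned along two lines at distance $R$. In their field theory, the squared width grows like $R\xi$, where $\xi$ is the bulk correlation length. The approach has since been extended to quantum interfaces [6]. Selke [7] compared both laws with Monte Carlo data, mainly at $0.93\,T_c$. The data favored CWT. However, the theory of [5] concerns the scaling region, and the behavior closer to $T_c$ was left open.

Rigorous work has advanced in other settings. Laslier and Lubetzky [8] obtained Gaussian fluctuations of tilted interfaces at low temperatures. Jiang and Lang [9] excluded roughening in dimensions $d\ge4$ by applying the infrared bound [10] to an antiperiodic film and comparing that film with the Dobrushin state. Their work is the closest to the present one. Their variance bound diverges for $d=3$, and its constant is tied to the lattice spacing.

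An estimate at fixed temperature cannot settle the question of [7], because its constants might diverge, in units of $\xi$, as $T\to T_c$. This article proves a bound of capillary-wave order in which the lattice spacing does not appear.

Section 2 introduces the model, the predictions and the method. Section 3 contains the theorem and its proof. Section 4 discusses its scope.

## 2. Model, method, and theoretical predictions

Spins $S_i=\pm1$ on sites $i=(x,y,z)\in\mathbb Z^3$ interact through the nearest-neighbor coupling $K=J/k_BT$. Let $m_0$ be the spontaneous magnetization. Outside the box
$$\Lambda=\{|x|\le L_x,\ |y|\le L_y,\ |z|<R/2\}$$
the spins are frozen to $\operatorname{sgn}x$, with $\operatorname{sgn}0=0$. Write $m^\Lambda(x)=\langle S_{(x,0,0)}\rangle$. The profile $m(x)$ is its limit as $L_x,L_y\to\infty$, which exists by Section 3.1. As in [7], the slope is $m'(0)=(m(1)-m(-1))/2=m(1)$.

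The reduced interface tension is
$$\sigma=\lim_{L\to\infty}\lim_{L_x\to\infty}L^{-2}\ln(Z^+/Z^\pm).$$
The partition functions refer to a box of cross-section $L\times L$. Its exterior spins are all positive for $Z^+$, and positive exactly at $x>0$ for $Z^\pm$ [11].

CWT predicts that the profile rises over a distance proportional to $\sqrt{\ln R}$, so that $m'(0)\propto1/\sqrt{\ln R}$. The prediction of [5], for $R\gg\xi$ in the scaling region, is
$$m(x)\simeq m_0\operatorname{erf}\big(x\sqrt{2/(R\xi)}\big).\tag{1}$$

Our unit of length is fixed by a finite-size criterion. Let $B,B'$ be face-adjacent cubes of odd side $\ell$. Let $\Delta$ be the box of sites within distance $\ell$ of $B\cup B'$; all distances are in the maximum norm. With the block spin $\phi_B=(m_0\ell^3)^{-1}\sum_{i\in B}S_i$, the criterion is
$$\langle\phi_B\phi_{B'}\rangle_\Delta^{\rm free}\ge1-\delta,\qquad \langle\phi_B^2\rangle_\Delta^{+}\le1+\delta.\tag{2}$$

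For any $T<T_c$ and $\delta>0$, (2) holds for all large $\ell$. The second condition follows by surrounding distant spins with separate plus boxes and using Griffiths' inequality. For the first, use the Fortuin–Kasteleyn (FK) representation [12]. By the theorems of Pisztora and Bodineau [13,14], with probability tending to one a single cluster has density $m_0-o(1)$ in the free box. Large clusters have density at most $m_0+o(1)$ in each constituent cube. Hence this cluster has density $m_0-o(1)$ in both $B$ and $B'$.

The proof builds on the following earlier ideas.

- Folding the lattice is due to van Beijeren [2]; see also [15]. The comparison with an antiperiodic film appears in [9].
- Combining axial and diagonal reflections follows the sliding-scale infrared bound of Aizenman and Duminil-Copin [16].
- Removing isolated defects scale by scale follows Gács and Durand, Romashchenko and Shen [17]. The associated counting is of Fröhlich–Spencer type [18].

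The additional ingredient is an observable that locates the interface from a single column of blocks and is exactly insensitive to the removed defects.

## 3. Results

**Theorem.** *For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $C_\varepsilon<\infty$, depending on nothing else, with the following property. Let $T<T_c$, let $\ell$ satisfy (2), and put $A=2+\sigma\ell^2$. For $R\ge1$, define*
$$w=A^{C_\varepsilon A}\,\ell\sqrt{\ln(2+R/\ell)}.$$
*Then*
$$m(x)\ge(1-\varepsilon)m_0\quad\text{for all }x\ge w,\qquad m'(0)\ge(1-\varepsilon)\frac{m_0}{w}.\tag{3}$$

In particular, (1) fails for large $R$ at every fixed $T<T_c$. The uniformity gives more.

**Corollary.** *Fix $\varepsilon$ and the corresponding $\delta$. Suppose that, along a sequence $T\uparrow T_c$, $\sigma\xi^2$ is bounded and (2) holds with some $\ell=O(\xi)$. Then (3) holds along the sequence with*
$$w=C\,\xi\sqrt{\ln(2+R/\xi)},$$
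*where $C$ is independent of $T$ and $R$. Thus (1) also fails when $T\to T_c$ is taken first and $R/\xi\to\infty$ afterwards.*

Indeed, $A$ is then bounded, and $\ell^2\ln(2+R/\ell)$ increases with $\ell$. At $x=\lceil w\rceil$, (1) would give $m/m_0\to0$ as $R/\xi\to\infty$.

The first hypothesis is part of the theory of [5], where $\sigma\xi^2\simeq0.108$. The second is ordinary finite-size scaling: the averages in (2) become functions of $\ell/\xi$ that tend to one at large argument. The theorem uses neither hypothesis.

In the proof we take $\varepsilon<1/100$ and obtain (3) with $12\sqrt\varepsilon$ in place of $\varepsilon$, which suffices. The letter $C$ denotes absolute constants.

### 3.1. Folding and the antiperiodic film

For $x\ge0$ and fixed $(y,z)$, put $s=(S_x+S_{-x})/2$ and $t=(S_x-S_{-x})/2$. Then $(s,t)\in\{(\pm1,0),(0,\pm1)\}$, and the Boltzmann weight has the form
$$\exp\Big[\sum_{ij}(J^t_{ij}t_it_j+J^s_{ij}s_is_j)+\sum_i(h^t_it_i+h^s_is_i)\Big]\tag{4}$$
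with nonnegative couplings. We allow constraints $t_i=0$ or $s_i=0$ at prescribed sites. The following is a form of Lebowitz's inequalities, with the proof of Ellis and Monroe [19].

**Lemma 1.** *Take independent systems (4), unprimed and primed, with the same constraints. Suppose $J^t\ge J'^t$, $h^t\ge|h'^t|$, $J'^s\ge J^s$ and $h'^s\ge|h^s|$. For monomials $P$ in $t$ and $Q$ in $s$,*
$$\langle(P-P')(Q+Q')\rangle\ge0,\qquad\langle(P+P')(Q'-Q)\rangle\ge0.$$

*Proof.* The joint exponent and both observables are polynomials with nonnegative coefficients in $t+t'$, $t-t'$, $s'+s$ and $s'-s$. Expand the exponential. By sign reversals and exchange of the copies, a single-site monomial sums to zero unless its four exponents have equal parity. In that case it is nonnegative, because the product of the four variables is $(t^2-t'^2)^2$. ∎

It follows that $\langle P\rangle\ge\langle P\rangle'$, $\langle Q\rangle\le\langle Q\rangle'$, and
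$$|\langle PQ\rangle-\langle PQ\rangle'|\le\langle P\rangle\langle Q\rangle'-\langle P\rangle'\langle Q\rangle.\tag{5}$$

Shrinking $\Lambda$ amounts to adding infinite $t$-fields and deleting $s$-couplings. Hence $m^\Lambda(x)$ decreases with $\Lambda$ for $x\ge0$, and $m(x)$ exists.

At fixed $L_y$, the limit of infinite length in $x$ does not depend on how the ends recede, by the Perron–Frobenius theorem. The FKG inequality, applied to shifted boundary conditions, therefore shows that $m$ is nondecreasing. Folding at a plane $x=k>0$ gives weaker $t$-fields and nonnegative $s$-fields. So $m(k+1)-m(k-1)\le2m(1)$, and
$$m(x)\le x\,m'(0)\qquad(x\ge0).\tag{6}$$
It now suffices to prove the first bound in (3) at one positive integer $x\le w$.

Let $N=n\ell$, with $n$ large and even, and consider the film defined by $S_{(x+N,y,z)}=-S_{(x,y,z)}$. Its folded weight is of the form (4) on $0\le x\le N/2$, with $t=0$ at $x=0$ and $s=0$ at $x=N/2$.

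Freeze the spins to $\operatorname{sgn}\sin(\pi x/N)$ for $(y,z)$ outside a finite set $D$. The averages $\langle P\rangle$ and $\langle Q\rangle$ are monotone in $D$. By (5), all correlations converge as $D\uparrow\mathbb Z^2$, independently of the exhaustion. The limit thus has all symmetries of the $(y,z)$ lattice. Choosing symmetric sets $D$ shows that it is reflection positive [20] in the planes $y\in\mathbb Z/2$, $z\in\mathbb Z/2$ and $y\pm z\in\mathbb Z$.

Let $\nu$ be the average of the $2n$ translates of this state by multiples of $\ell$ in $x$. It is a Gibbs state of the film with the same properties. We write $E$ for its expectation.

Suppose $L_x+1<N/2$. Let $i$ have height $x>0$ on the axis of a horizontal translate of $\Lambda$. Let $G$ be a local event determined by the $t$-variables outside this translate. Then
$$E(t_i\mid G)\le m^\Lambda(x).\tag{7}$$

To see this, work at finite $D$ with the boundary condition translated by $k$. Its nonzero $s$-fields all have the sign of $-\sin(\pi k/N)\cos(\pi x/N)$, so a global reversal of $s$ makes them nonnegative if necessary. Condition on all exterior $t$-variables. The resulting $t$-fields are bounded in modulus by those defining $m^\Lambda$. The remaining exterior variables are ferromagnetically coupled $s$-spins. Lemma 1 compares this system with the one in which these spins are decoupled and the $t$-fields are maximal. Taking limits and averaging gives (7).

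### 3.2. Bad blocks

Tile space by blocks of side $\ell$ centered on $\ell\mathbb Z^3$, and measure distances in block units. A *column* consists of the blocks with given $(y,z)$ coordinates.

A face-adjacent pair is good if both block spins lie within $\varepsilon$ of the same sign $\pm1$. A block is *bad* if one of its six pairs is not good. The bad set has period $n$ in $x$.

**Lemma 2.** *For each $p>0$ there is $\delta=\delta(\varepsilon,p)$ such that (2) implies the following for large $n$. If $\Gamma$ is a set of blocks, taken modulo $n$, in a square of $q\times q$ columns, then*
$$\nu(\text{all blocks of }\Gamma\text{ are bad})\le p^{|\Gamma|}e^{(A-1)q^2+O(q)}.$$
*The term $O(q)$ may depend on $T,\ell,n$, but not on $\Gamma$.*

*Proof.* First consider one pair $B,B'$ and the FK configuration $\omega$ on the bonds touching its box $\Delta$, with any FK boundary condition. Prescribe the signs of the clusters joined to the exterior, and give the others independent signs. Let $P_\Delta(\omega)$ be the probability that the pair is not good, maximized over the prescription. We show that its mean is uniformly small.

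Couple $\omega$ below a wired configuration, and let $O$ be the set joined to the exterior in the latter. For a cluster $c$ of $\omega$ within $\Delta$, put $\rho_c=|c\cap B|/(m_0\ell^3)$. Let $X$ be the same normalized density of $O$. Let $V$ be the sum of squared normalized densities of the other wired clusters. Primes refer to $B'$.

The mean of $X$ is at least one, and that of $X^2+V$ is at most $1+\delta$. Hence $(X-1)^2+V$ has mean at most $\delta$, as does its primed version. Put
$$U=XX'-\sum_{c\subset O}\rho_c\rho'_c\ge0.$$
Then $\sum_c\rho_c\rho_c'\le XX'-U+\sqrt{VV'}$. The left side is increasing in $\omega$, so its mean is at least the free value, which is at least $1-\delta$. Thus $U$ has mean at most $2\delta$.

With probability at least $1-4\sqrt\delta$, the quantities $(X-1)^2+V$, $(X'-1)^2+V'$ and $U$ are all at most $\sqrt\delta$. If $c\subset O$ maximizes $\rho_c$, then
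$$U\ge X'(X-\rho_c),\qquad U\ge\rho_c(X'-\rho'_c).$$
On this event, both block spins therefore equal the sign of $c$, up to $O(\delta^{1/4})$ and a centered term of variance at most $\sqrt\delta$. By Chebyshev's inequality, the mean of $P_\Delta$ is at most $C\sqrt\delta/\varepsilon^2$ for small $\delta$.

Now replace $\nu$ by the film with free lateral boundaries on a slightly larger square. This costs a factor $e^{O(q)}$. Its FK measure is that of the periodic film, conditioned on the absence of open loops of odd winding number in $x$.

The conditioning event has probability at least $e^{-(A-1)q^2-O(q)}$. To show this, cover the plane $x=1/2$ by $L\times L$ boxes separated by gaps of one site. In each box, forbid connections between its exterior parts $x>0$ and $x\le0$. By domination by the wired measure, each requirement has conditional probability at least $Z^\pm/Z^+$. Close the remaining bonds across the plane, each with conditional probability at least $e^{-2K}$. No loop can now wind. For large $L$, $L_x$ and $N$, the cost per unit area is below $\sigma+\ell^{-2}$, as required.

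Finally, select $|\Gamma|/11^3$ or more blocks of $\Gamma$ at mutual distances at least six, and choose one of the six pairs at each. Given the bonds, the probability that none of these pairs is good is at most $\prod P_\Delta$. Bound its mean in the unconditioned measure one box at a time, and divide by the probability of the conditioning event. The lemma follows once $(6C\sqrt\delta/\varepsilon^2)^{1/11^3}\le\min(p,1)$. ∎

### 3.3. Removing bulk droplets

Choose a large $r_*=r_*(\varepsilon)$ and scales
$$r_0\in[r_*,r_*^{3/2}),\qquad r_{j+1}=r_j^{3/2}.$$
The last level $j_1$ will be arbitrarily large. Take $n$ even with $r_{j_1+1}\le n<r_{j_1+1}+2$.

Let $\mathcal B_0$ be the bad set. An *island of level $j$* is a nonempty subset of $\mathcal B_j$ of diameter at most $r_j$, at distance greater than $r_j^{1.4}$ from the rest of $\mathcal B_j$. Removing all such islands gives $\mathcal B_{j+1}$. Call $\mathcal C=\mathcal B_{j_1+1}$ the *core*. Let $\kappa$ count the core blocks per period in two given adjacent columns.

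**Lemma 3.** *For sufficiently small $\delta=\delta(\varepsilon)$, the mean number of core blocks per period in a column is at most $A$. If $Y$ depends only on the spins in two adjacent columns and always satisfies $0\le Y\le\kappa$, then $EY^3\le CA^3$.*

*Proof.* For every $j\le j_1$, each core block $b$ has a partner in the core at distance in $(r_j/2,2r_j^{1.4}]$. Indeed, the part of $\mathcal B_j$ within $r_j/2$ of $b$ is not an island. Another block of $\mathcal B_j$ therefore lies within $r_j^{1.4}$ of that part. Removing this block at any level $\ge j$ would also remove $b$.

Apply the removal procedure to the bad blocks in a $q\times q$ square $\Omega$ of columns. Suppose its core has $v$ blocks modulo $n$. Adding partners turns an $(r_{j+1}/2)$-separated subset into an $(r_j/2)$-separated subset of twice the size. A maximal $(r_j/2)$-separated subset $X_j$ therefore has at most $2^{-j}v$ elements. Let $X_{-1}$ be this core itself.

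For $V\ge1$, a set of size $M$ has at most $V^ae^{M/V}$ subsets of size at most $a$. Taking $V=n$, there are at most $n^{2^{-j_1}v}e^{q^2}$ choices of $X_{j_1}$. Since $X_{j-1}$ lies within $r_j/2$ of $X_j$, there are at most $(e(r_j+1)^3)^{2^{1-j}v}$ choices of $X_{j-1}$ given $X_j$. As $\ln r_j=(3/2)^j\ln r_0$, the number of possible cores is at most $e^{q^2}r_*^{Cv}$.

Use Lemma 2 with $p=(2er_*^C)^{-1}$ and sum over $v$. The removal rule has finite range, so restricting it to $\Omega$ affects only $O(q)$ blocks. We obtain
$$Ee^{|\mathcal C\cap\Omega|}\le e^{Aq^2+O(q)}.$$
Jensen's inequality gives the first assertion.

For $q$ a power of two, repeated reflections in the faces of the two-column cell, together with the Schwarz inequality, give
$$(Ee^Y)^{q^2/2}\le Ee^{|\mathcal C\cap\Omega|}.$$
Thus $Ee^Y\le e^{2A}$, which implies the second assertion. ∎

Write $[v]$ for $v$ truncated to $[-1,1]$, and put $g_0=[\phi/(1-\varepsilon)]$. We construct antiperiodic functions $g_j$ that equal $\pm1$ off $\mathcal B_j$ and agree on adjacent blocks outside $\mathcal B_j$.

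The *hull* of an island is the smallest rectangular box containing it. Around a hull of level $j$ there is a connected shell of thickness $r_j^{1.4}-r_j$ without blocks of $\mathcal B_j$. On this shell $g_j$ is constant. Fill each hull with its constant to obtain $g_{j+1}$, and put $g=g_{j_1+1}$.

The filling can be reproduced within a single column. Define
$$(H_jf)(k)=\Big[\frac1{1-\eta_j}\operatorname*{mean}_{|i-k|\le r_j^{1.1}}f(i)\Big],\qquad\eta_j=8r_j^{-0.1},$$
and $\Phi_j=H_j\circ\dots\circ H_0$. For large $r_*$ we have $\sum\eta_j\le\varepsilon$. The filter $\Phi_j$ has range at most $2r_j^{1.1}\le r_{j+1}$. Its Lipschitz constant for the sum norm over one period is at most $\prod(1-\eta_i)^{-1}\le2$. Moreover,
$$\Phi_jg_0=\Phi_jg_{j+1}.\tag{8}$$

Indeed, induction gives $\Phi_jg_0=\Phi_jg_j$, with $\Phi_{-1}$ the identity. Near a hull of level $j$, the sequence $\Phi_{j-1}g_j$ differs from the surrounding sign at no more than $4r_j$ places. These change each mean by at most $\eta_j$, so $H_j$ erases them exactly. Away from the hulls, the inputs $g_j$ and $g_{j+1}$ already agree.

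### 3.4. An infrared bound for block observables

**Lemma 4.** *Let $f(u)$ be a fixed real function of the block spins in column $u\in\mathbb Z^2$. With $D_1=E(f(1,0)-f(0))^2$,*
$$E(f(u)-f(0))^2\le CD_1\ln(2+|u|).$$

*Proof.* Let $\mu$ be the spectral measure of $f$. Put
$$\mu_1=(2-2\cos k_1)\mu,\qquad\mu_2=(2-2\cos(k_1-k_2))\mu.$$
For finitely many complex coefficients $c_b$, set either $X_a=\sum_bc_bf(a,b)$ or $X_a=\sum_bc_bf(b+a,b-a)$. For each integer $h$, one of the positive reflections exchanges $X_a$ with $X_{h-a}$. All $X_a$ with $a>h/2$ lie on one side of its plane.

The correlation $\gamma(i)$ of the increments $X_{a+1}-X_a$ is therefore nonpositive for $|i|\ge2$. Positive definiteness then gives $\sum_{|i|\ge2}|\gamma(i)|\le3\gamma(0)$, so $\sum_i|\gamma(i)|\le6\gamma(0)$. The spectral density of the increments is consequently at most $\gamma(0)$.

Since the $c_b$ are arbitrary, the conditional density of $k_1$ given $k_2$, under $\mu_1$, is at most one. The same holds for $k_1-k_2$ given $k_1+k_2$, modulo $2\pi$, under $\mu_2$.

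Let $\Sigma=\{|k_2|\le\theta\}$, with $\theta\le1/8$. At least half of $\mu_1(\Sigma)$ lies in $|k_1|>1/4$, where $\mu_1\le C\mu_2$. Hence
$$\mu_1(\Sigma)\le C\mu_2(\Sigma)\le4C\theta\,E(f(1,-1)-f(0))^2\le16C\theta D_1.$$
Using the first density bound again, and exchanging the axes, gives
$$\int_{|k|\le\theta}|k|^2\,d\mu\le C\theta^2D_1.$$
For $\theta>1/8$ this is immediate. Now sum $\int\min(4,4|u|^2|k|^2)\,d\mu$ over dyadic shells. ∎

### 3.5. Locating the interface

Put $\lambda=\lceil6A/\varepsilon\rceil$. Choose a level $j_0\le j_1$ with
$$r_{j_0}^{0.1}\ge2\lambda^{4A}.\tag{9}$$
For $j_0\le j\le j_1$, define window lengths $d_j=\lceil r_j^{1.2}\rceil\lambda^h\le r_j^{1.3}$. The integer $0\le h<4A$ is chosen below. Write $d=d_{j_0}$ and $I_j(k)=[k-2d_j,k+2d_j]$.

In a given column, test for a rising step at $k$ by
$$a_j(k;f)=\frac1{2d_j}\sum_{i=1}^{d_j}\big(f(k+i)-f(k-i)\big),\qquad b_j(k)=\frac1{d_j}\sum_{i=1}^{d_j}\Big[\frac{\phi(k+i)-\phi(k-i)}2\Big].$$
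Each $H_i$ changes $a_j$ by at most $\eta_i+2r_i^{1.1}/d_j$. Thus
$$|a_j(k;\Phi_jg_0)-a_j(k;g_0)|\le2\varepsilon.\tag{10}$$
By the separation of islands, hulls of levels at most $j$ cover at most
$$C\sum_{i\le j}(r_i+d_jr_i^{-0.4})\le\varepsilon d_j\tag{11}$$
blocks of $I_j(k)$.

Let $\chi$ be zero below $1-30\varepsilon$, one above $1-20\varepsilon$, and linear between. Define
$$F_k=\min_{j_0\le j\le j_1}\chi\big(a_j(k;\Phi_jg_0)\big),\qquad G_k=\{b_j(k)\ge1-10\varepsilon\text{ for }j_0\le j\le j_1\}.$$
The function $F_k$ is suited to Lemma 4. The event $G_0$ depends only on $t$-variables, as required in (7).

**Lemma 5.** *For a suitable deterministic $h$, and adjacent columns $u,u'$,*
$$2n\,E(F_0(u)-F_0(u'))^2\le\frac{CA^3}{\varepsilon^2d},\tag{12}$$
$$2n\,\nu(G_0\cap\{F_0<1\})\le\frac{CA^3}\varepsilon,\tag{13}$$
$$2n\,\nu(G_0)\ge\frac{\varepsilon d}4.\tag{14}$$

*Proof.* By translation invariance, each left side is a sum over $k$ modulo $2n$. Call $k$ *anchored* in a column if $I_j(k)$ meets $\mathcal B_{j+1}$ there for every $j_0\le j\le j_1$.

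If $k$ is not anchored, some $g_{j+1}$ is constant on $I_j(k)$. Then (8) gives $F_k=0$, and (11) gives $b_j(k)\le2\varepsilon$, so $G_k$ fails.

If $k$ is anchored, no hull of level $i>j$ meets $I_j(k)$, in this column or an adjacent one. Otherwise its island would be within $r_i+4d_i+1<r_i^{1.4}$ of $\mathcal B_{i+1}$. Thus, in both columns,
$$g_{j+1}=g\quad\text{and}\quad\mathcal B_{j+1}=\mathcal C\qquad\text{on }I_j(k).\tag{15}$$
In particular, at most $10\kappa d$ values of $k$ modulo $2n$ are anchored in either column.

*Proof of (12).* For these $k$, equations (8) and (15) allow us to compute $F_k$ from $g$ in both columns. The two sequences $g$ differ at no more than $\kappa$ places per period. The Lipschitz bound for $\Phi_j$ gives $|F_k(u)-F_k(u')|\le\kappa/(5\varepsilon d)$. Hence
$$\sum_k(F_k(u)-F_k(u'))^2\le\frac{\kappa^3}{\varepsilon^2d}.$$
The left side depends only on the two columns, so Lemma 3 applies.

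*Proof of (13).* Suppose $G_k$ holds and $\kappa\le\varepsilon d$. By (11) and (15), $I_j(k)$ contains at most $2\varepsilon d_j$ bad blocks. Thus $a_j(k;g_0)\ge b_j(k)-5\varepsilon$, and (10) gives $F_k=1$. The number of $k$ with $G_k$ and $F_k<1$ is therefore at most
$$10\kappa d\,\mathbf 1_{\kappa>\varepsilon d}\le10\kappa^3/\varepsilon.$$
Apply Lemma 3 again.

*Proof of (14).* By antiperiodicity, every column meets the core. With probability at least $1/2$, it contains at most $2A$ core blocks per period. Consider the gaps between consecutive ones.

The intervals $(\varepsilon d_j/(2A),\,3d_j]$ are disjoint for distinct pairs $(j,h)$. There are at least $4A$ values of $h$, and each gap length excludes at most one. Hence there is an $h$ for which, with probability at least $1/4$, there are at most $2A$ core blocks per period and no gap lies in any of its intervals.

On this event, the core blocks form groups at each level $j$. The groups have diameter at most $\varepsilon d_j$ and are more than $3d_j$ apart. They are nested as $j$ varies. Call a group rising if $g=-1$ before it and $g=1$ after it. Antiperiodicity supplies a rising group at level $j_1$. Every rising group contains one at the next lower level.

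Follow such a chain down to level $j_0$, and take any $k$ within $\varepsilon d$ of a point of the last group. This $k$ is anchored. For $2\varepsilon d_j<i\le d_j$, we have $g(k\pm i)=\pm1$, and these blocks are outside the core. By (11) and (15),
$$b_j(k)\ge(1-3\varepsilon)(1-\varepsilon)-3\varepsilon\ge1-7\varepsilon.$$
Thus $G_k$ holds for at least $\varepsilon d$ values of $k$. ∎

### 3.6. Proof of the theorem

Choose $r_0$ and $j_0$ so that
$$r_{j_0}^{1.2}=A^{C'_\varepsilon A}\sqrt{\ln(2+R/\ell)}.$$
For large $C'_\varepsilon$, this is possible and (9) holds. Put $x_0=\lfloor4\lambda^{4A}r_{j_0}^{1.2}\ell\rfloor$. Then $(d+1)\ell\le x_0\le w$ for every allowed $h$, if $C_\varepsilon$ is large enough.

Fix $\Lambda$ with $L_x\ge x_0$. Take $j_1$ so large that $L_x+1<N/2$ and Lemma 2 applies. Let $G$ be the event $G_0$ in the column $u=(0,\lceil R/\ell\rceil+4)$, which lies outside the slab.

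If $G$ holds and $F_0(0)=0$, then either $F_0(u)<1$ or $F_0(u)-F_0(0)=1$. Lemmas 4 and 5 therefore give
$$\nu(F_0(0)=0\mid G)\le\frac{CA^3}{\varepsilon^2d}+\frac{CA^3\ln(2+R/\ell)}{\varepsilon^3d^2}\le\varepsilon.$$
The film thickness has cancelled. By (10), in the central column,
$$E(a_{j_0}(0;g_0)\mid G)\ge1-34\varepsilon.$$

Choose $i$ uniformly from $\{\pm1,\dots,\pm d\}$. In the central column, put $X=\operatorname{sgn}(i)\phi(i)$ and $Z=[X/(1-\varepsilon)]$. Conditionally on $G$, the mean of $Z$ is at least $1-34\varepsilon$, so $X<0$ has probability at most $34\varepsilon$.

Also $E(X^2\mid G)\le1+\delta\le2$. This follows from (2), since plus boundary conditions maximize two-spin correlations. As $X\ge(1-\varepsilon)Z-|X|\mathbf 1_{X<0}$, the Schwarz inequality gives
$$E(X\mid G)\ge1-35\varepsilon-\sqrt{68\varepsilon}\ge1-12\sqrt\varepsilon.$$

Now $m_0E(X\mid G)$ is the conditional mean of $t$, averaged over the sites of blocks $1,\dots,d$. Apply (7) at each of these sites:
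$$\max_{0\le x\le x_0}m^\Lambda(x)\ge(1-12\sqrt\varepsilon)m_0.$$
Since $x_0$ does not depend on $\Lambda$, we may let $L_x,L_y\to\infty$. Monotonicity of $m$ and (6) complete the proof. ∎

## 4. Conclusions

At every $T<T_c$, the profile rises over a distance of at most capillary-wave order, and its central slope is at least of capillary-wave order. In units of $\ell$ and $m_0$, temperature enters the bounds only through $\sigma\ell^2$. Under the two standard scaling hypotheses of the corollary, moving closer to $T_c$ cannot restore the $\sqrt R$ law at large $R/\xi$. This answers the question raised in [7].

Equation (1) may still fit data over a limited range. With the formula for $\xi$ quoted in [5], the three magnetization profiles displayed there have $R/\xi\approx12$, $17$ and $15$. So narrow a range cannot determine the asymptotic law.

The result has three limitations. First, it gives no lower bound on the width; a diverging one would establish the roughening transition itself. Second, the width is measured by the distance to a fixed fraction of the bulk magnetization, analogous to the $0.9$ criterion of [7]. The untruncated second moment of $m'$ would require further tail estimates. Third, the constants are far too large for comparison with simulations.
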